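\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Claim}{Claim}[Thm]
\newtheorem{Problem}{Problem}
\newtheorem{Question}{Question}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cofw}{\operatorname{cof}_{\omega}}
\newcommand{\Fn}{\operatorname{Fn}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\Pw}{\mathcal P(\omega)}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\restr}{\mathbin{\upharpoonright}}

\title{\bf Exact conditions for the weak Freese-Nation property of complete Boolean algebras}
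\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain necessary and sufficient conditions for the weak Freese-Nation property (WFN).

(a) {\it Under GCH, all c.c.c.\ complete Boolean algebras have the WFN if and only if $S^{\mu^+}_{\omega_1}$ belongs to the approachability ideal $I[\mu^+]$ for every $\mu>\cf(\mu)=\omega$. A more general exact criterion holds under CH and $2^{\aleph_1}<\aleph_\omega$, whatever the arithmetic of singular cardinals.}

(b) {\it In ZFC, for every infinite $\kappa$, the Cohen algebra $\CC(\kappa)$ has the WFN if and only if the measure algebra $\RR(\kappa)$ has it, if and only if $\Pw$ has it after $\kappa$ Cohen reals are added. Under CH this happens exactly when $\kappa$ carries a cofinal Kurepa family.}

(c) {\it Relative to infinitely many supercompact cardinals, it is consistent with GCH that all $\CC(\kappa)$ and $\RR(\kappa)$ have the WFN, while some c.c.c.\ complete Boolean algebra does not.}

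This replaces sufficient conditions and consistency results of Fuchino, Geschke, Shelah and Soukup by equivalences.
\end{abstract}

\section{Introduction}

A {\it WFN mapping} on a partial ordering $P$ assigns to each $p\in P$ a countable set $f(p)\subseteq P$, so that $f(p)\cap f(q)$ meets the interval $[p,q]$ whenever $p\le q$. If there is such a mapping, $P$ has the {\it weak Freese-Nation property}, or WFN. We write $\cc=2^{\aleph_0}$, and $\cofw(X)$ for the cofinality of $([X]^{\le\aleph_0},\subseteq)$. The category algebra and the measure algebra of $2^\kappa$ are denoted by $\CC(\kappa)$ and $\RR(\kappa)$.

A complete Boolean algebra with the WFN satisfies the c.c.c.\ \cite{FKS}. Fuchino and Soukup \cite{FS} proved the converse from CH and two assumptions on each $\mu>\cf(\mu)=\omega$: the equation $\cofw(\mu)=\mu^+$, and a consequence $\Box^{***}_{\aleph_1,\mu}$ of the very weak square of Foreman and Magidor \cite{FM}. Fuchino, Geschke, Shelah and Soukup \cite{FGSS} showed that GCH alone is not enough. Their counterexample is built from a ladder system with pairwise finite intersections, which exists in a model of Hajnal, Juh\'asz and Shelah \cite{HJS}. These results leave a gap between the failure of a square principle and the existence of such a ladder system.

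\begin{Question}\label{q1}
Under GCH, exactly when do all c.c.c.\ complete Boolean algebras have the WFN?
\end{Question}

Say that a family $\cP$ {\it almost covers} a set $X$ if every uncountable $C\subseteq X$ has an uncountable subset $C'$ such that each countable subset of $C'$ is contained in a countable member of $\cP$. For regular $\theta>\aleph_1$ consider the following principle.
\begin{itemize}
\item[$(\dagger)_\theta$] There are countable sets $a_\alpha\subseteq\theta$, $\alpha<\theta$, such that $\{a_\alpha:\alpha<\delta\}$ almost covers $\delta$ for club many $\delta<\theta$.
\end{itemize}

\begin{Thm}\label{main}
Assume CH and $2^{\aleph_1}<\aleph_\omega$. Then the following are equivalent:
\begin{itemize}
\item[\rm(1)] every c.c.c.\ complete Boolean algebra has the WFN;
\item[\rm(2)] $(\dagger)_\theta$ holds for every regular $\theta>\aleph_1$.
\end{itemize}
Under GCH they are also equivalent to:
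\begin{itemize}
\item[\rm(3)] $S^{\mu^+}_{\omega_1}\in I[\mu^+]$ for every $\mu>\cf(\mu)=\omega$.
\end{itemize}
\end{Thm}

Each direction comes from a theorem of ZFC. The main one, Theorem \ref{nec}, turns {\it any} failure of $(\dagger)_\theta$ above $2^{\cc}$ into a c.c.c.\ counterexample. The other, Theorem \ref{suf}, extends \cite[Theorem 5.3]{FGSS} and dispenses with the equation $\cofw(\mu)=\mu^+$.

Under the two assumptions on singular cardinals above, it is also proved in \cite{FGSS} that the WFN of $\Pw$, of $\CC(\kappa)$ and of $\RR(\kappa)$ are equivalent. On the other hand, that paper adds a dominating real to a model of GCH and $(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$ and shows, by two separate arguments, that $\CC(\aleph_\omega)$ then lacks the WFN and that $\aleph_\omega$ Cohen reals destroy the WFN of $\Pw$. Fremlin \cite[\S\S518, 524]{Fr} later derived a combinatorial consequence from the WFN of $\CC(\kappa)$, which makes the dominating real unnecessary for the first conclusion. He also treated measure algebras.

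\begin{Question}\label{q2}
Exactly when do $\CC(\kappa)$ and $\RR(\kappa)$ have the WFN? Under GCH, does their WFN imply that of all c.c.c.\ complete Boolean algebras?
\end{Question}

Theorem \ref{cohen} answers the first part in ZFC. Together with the WFN of $\Pw$, Fremlin's necessary condition is sufficient for both algebras, and it also characterizes the WFN of $\Pw$ in the Cohen extension. The answer to the second part is negative (Theorem \ref{sep}).

Two restrictions remain that we have not been able to remove. The first is the hypothesis $2^{\aleph_1}<\aleph_\omega$ in Theorem \ref{main}, which is used in a single counting step. The second concerns Corollary \ref{kurepa}.

\begin{Problem}
Does CH alone suffice for the implication from (1) to (2) in Theorem \ref{main}?
\end{Problem}

\begin{Problem}
If $\cc>\aleph_\omega$ and $\Pw$ has the WFN, is there a cofinal Kurepa family on $\cc$?
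\end{Problem}

For a subalgebra $A$ of $B$, we write $A\le_\sigma B$ if the ideal $A\restr b=\{a\in A:a\le b\}$ is countably generated for each $b\in B$. This holds for complete subalgebras and passes to unions of countable chains. We use the following facts from \cite[Lemmas 2.1, 2.3, 2.4 and 2.7]{FKS}.

\begin{Prop}\label{basic}
{\rm(a)} Partial orderings of size at most $\aleph_1$ have the WFN.

{\rm(b)} If $B$ has the WFN and $A\le_\sigma B$, then so does $A$.

{\rm(c)} The union of a continuous increasing chain of algebras $A_\alpha$ with the WFN has the WFN, provided $A_\alpha\le_\sigma A_{\alpha+1}$ for all $\alpha$.

{\rm(d)} The WFN passes to order retracts. In particular, a complete lattice has the WFN if it order-embeds into a partial ordering with the WFN.
\end{Prop}

\section{The principle $(\dagger)_\theta$ and approachability}

Let $S^\theta_\tau=\{\delta<\theta:\cf(\delta)=\tau\}$. A set $S\subseteq\mu^+$ belongs to Shelah's ideal $I[\mu^+]$ if there are bounded sets $d_\alpha\subseteq\mu^+$, $\alpha<\mu^+$, and a club $E$ with the following property. Each $\delta\in S\cap E$ has a cofinal subset of order type $\cf(\delta)$ whose proper initial segments all belong to $\{d_\alpha:\alpha<\delta\}$. We shall use a covering version:
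\begin{itemize}
\item[$(\mathrm A)_\mu$] There are countable sets $a_\alpha\subseteq\mu^+$, $\alpha<\mu^+$, and a club $E$ such that each $\delta\in E\cap S^{\mu^+}_{\omega_1}$ has a cofinal subset $A$ all of whose countable subsets are contained in members of $\{a_\alpha:\alpha<\delta\}$.
\end{itemize}
This is the part of $\Box^{***}_{\aleph_1,\mu}$ that concerns cofinality $\omega_1$. It follows from $S^{\mu^+}_{\omega_1}\in I[\mu^+]$. If $\cc\le\mu$ the two are equivalent, since one can then enumerate all subsets of the sets $a_\alpha$.

Throughout, $\chi$ is a sufficiently large regular cardinal. A {\it $\theta$-chain} is a continuous increasing sequence $\langle M_\alpha:\alpha<\theta\rangle$ of elementary submodels of $\cH(\chi)$ of size less than $\theta$, with $\theta\in M_0$ and $\alpha\subseteq M_\alpha\in M_{\alpha+1}$. If $\langle a_\alpha:\alpha<\theta\rangle$ enumerates the countable subsets of $\theta$ in its union, then $\{a_\alpha:\alpha<\delta\}=M_\delta\cap[\theta]^{\le\aleph_0}$ for club many $\delta$. Hence
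\begin{equation}\label{chain}
\text{if $M_\delta$ almost covers $\delta$ for club many $\delta$, then $(\dagger)_\theta$ holds.}
\end{equation}

\begin{Prop}\label{dagger}
Let $\theta>\aleph_1$ be regular.

{\rm(a)} If $\cofw(\nu)<\theta$ for all $\nu<\theta$, then $(\dagger)_\theta$ holds. In particular it holds for $\theta<\aleph_\omega$.

{\rm(b)} Suppose that $\theta=\mu^+$ and that some family of at most $\mu$ countable sets almost covers $\mu$. Then $(\dagger)_\theta$ is equivalent to $(\mathrm A)_\mu$.

{\rm(c)} A family as in {\rm(b)} exists if $\mu<\aleph_{\omega_1}$. It also exists if $\cf(\mu)=\omega$ and $\cofw(\nu)\le\mu$ for all $\nu<\mu$.
\end{Prop}

\begin{proof}
(a) For each $\gamma<\theta$ choose a cofinal subset of $[\gamma]^{\le\aleph_0}$ of size less than $\theta$, and enumerate the union of these families. For club many $\delta$, the families with $\gamma<\delta$ are enumerated before $\delta$. This suffices: if $C'\subseteq\delta$ has order type $\omega_1$, then all its countable subsets are bounded in $\delta$.

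(b) Applying $(\dagger)_\theta$ to cofinal subsets of order type $\omega_1$ gives $(\mathrm A)_\mu$. Conversely, let $\langle a_\alpha\rangle$ and $E$ witness $(\mathrm A)_\mu$, let $\cP$ be the given family, and fix surjections $e_\beta:\mu\to\beta$ for $0<\beta<\theta$. Take a $\theta$-chain with these objects in $M_0$ and with $\mu\subseteq M_0$, so that $\cP\subseteq M_0$.

Let $\delta\in E$ be a limit ordinal and let $C\subseteq\delta$ be uncountable. If $C\cap\beta$ is uncountable for some $\beta<\delta$, put $A=\{\beta\}$. Otherwise $\cf(\delta)=\omega_1$, and we take $A$ from $(\mathrm A)_\mu$. In both cases, uncountably many $i\in C$ have the form $e_{\beta_i}(w_i)$ with $\beta_i\in A$. Choose an uncountable set $C'$ of such $i$ so that either $w_i$ is constant on $C'$, or each countable subset of $\{w_i:i\in C'\}$ is contained in a member of $\cP$. Each countable subset of $C'$ is then contained in a set $\{e_\beta(w):\beta\in a,\ w\in a'\}$ with $a,a'\in M_\delta$ countable. Now use \eqref{chain}.

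(c) If $\cf(\mu)\ne\omega_1$, every uncountable subset of $\mu$ has an uncountable bounded part. So if $\cP_\gamma$ almost covers $\gamma$ for each $\gamma<\mu$, then $\bigcup_\gamma\cP_\gamma$ almost covers $\mu$. This gives the second assertion. The first follows by induction, as the countable ordinals almost cover $\omega_1$.
\end{proof}

Under GCH, therefore, $(\dagger)_\theta$ can fail only if $\theta=\mu^+$ with $\cf(\mu)=\omega$, and there it is equivalent to $S^{\mu^+}_{\omega_1}\in I[\mu^+]$.

\section{Pierced sequences and $B_\cS$}

For a family of sets $\cS=\langle S_\delta:\delta\in S\rangle$, let $B_\cS$ be the Boolean algebra with generators $x_t$ ($t\in\bigcup_\delta S_\delta$) and $y_\delta$ ($\delta\in S$), subject only to the relations $x_t\le y_\delta$ for $t\in S_\delta$. This construction is from \cite[Section 2]{FGSS}. A finite product of generators and their complements vanishes exactly when its factors include a generator and its complement, or a pair $x_t$, $-y_\delta$ with $t\in S_\delta$. Indeed, in any other case we can make the product true, set the remaining $x$'s to $0$ and set the remaining $y$'s to $1$. In particular, $x_t\le y_\delta$ only if $t\in S_\delta$.

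A {\it disjoint sequence in $C$} is a sequence $\langle F_\xi:\xi<\omega_1\rangle$ of pairwise disjoint nonempty finite subsets of $C$. A family $\cP$ {\it pierces} it if, for every $\gamma<\omega_1$, some countable member of $\cP$ meets all $F_\xi$ with $\xi<\gamma$. In that case $\cP$ also pierces every uncountable subsequence.

The next proposition allows infinite intersections in $\cS$. Its pigeonhole step follows \cite[Proposition 4.1]{FGSS}, where the intersections are finite.

\begin{Prop}\label{ccc}
Let $I$ be an ideal of countable subsets of $\omega_1$ which contains the finite sets and pierces no disjoint sequence in $\omega_1$. Let $p_\delta$, $\delta\in S$, be functions on $\omega_1$ such that
\[
E_{\delta,\delta'}=\{\nu<\omega_1:p_\delta(\nu)=p_{\delta'}(\nu)\}\in I
\qquad(\delta\ne\delta').
\]
If $S_\delta$ is the graph of $p_\delta$, then $B_\cS$ satisfies the c.c.c.
\end{Prop}

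\begin{proof}
Suppose that $z_\xi$, $\xi<\omega_1$, are pairwise disjoint nonzero products of generators and complements of generators. We may assume that the sets of generators involved form a $\Delta$-system, with the same signs on the root. Let $u_\xi$ consist of the $t$ such that $x_t$ is a factor of $z_\xi$ outside the root. Let $v_\xi$ consist of the $\delta$ such that $-y_\delta$ is a factor outside the root. The $u_\xi$ are pairwise disjoint, and so are the $v_\xi$. We may assume $|u_\xi|=k$ for all $\xi$. Put $T_\xi=\bigcup_{\delta\in v_\xi}S_\delta$. For $\xi\ne\eta$, either $u_\xi$ meets $T_\eta$ or $u_\eta$ meets $T_\xi$.

For uncountable $W\subseteq\omega_1$, let $D(W)$ be the set of $\delta$ such that $S_\delta$ meets $u_\xi$ for all $\xi\in W$. If $k+1$ of the graphs meet $u_\xi$, two of them share a point of $u_\xi$. Since distinct graphs have countable intersection, $|D(W)|\le k$. Choose $W$ with $|D(W)|$ maximal. Then for $\delta\notin D(W)$, the set $S_\delta$ meets only countably many $u_\xi$ with $\xi\in W$. All but finitely many $v_\xi$ are disjoint from $D(W)$. So by recursion we can pass to a subsequence in which $u_\eta\cap T_\xi=\emptyset$ for $\xi<\eta$. It follows that
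\begin{equation}\label{hit}
u_\xi\cap T_\eta\ne\emptyset\qquad(\xi<\eta<\omega_1).
\end{equation}

Thin out once more, so that the sets $\dom(u_\xi)$ of first coordinates form a $\Delta$-system with root $r$. Put $F_\xi=\dom(u_\xi)\setminus r$. Given $\gamma<\omega_1$, let
\[
v=v_\gamma\cup\dots\cup v_{\gamma+k},\qquad
X=\bigcup\{E_{\delta,\delta'}:\delta,\delta'\in v,\ \delta\ne\delta'\}\in I.
\]
For $\xi<\gamma$, \eqref{hit} provides $k+1$ distinct $\delta\in v$ with $S_\delta\cap u_\xi\ne\emptyset$. Two of these graphs share a point of $u_\xi$, and its first coordinate lies in $X$. The graphs indexed by $v$ have only finitely many points with first coordinate in $r$. Hence $X$ meets $F_\xi$ for all but finitely many $\xi<\gamma$.

As $\gamma$ was arbitrary, only finitely many $F_\xi$ are empty; discard these. Since $I$ contains the finite sets, it pierces the remaining sequence. This is a contradiction.
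\end{proof}

A failure of almost covering only excludes pierced sequences of singletons. The following lemma excludes all pierced sequences, after the original points have been replaced, if necessary, by countable sets of points.

\begin{Lemma}\label{key}
Let $M\prec\cH(\chi)$, and suppose that $M$ does not almost cover some subset of $M$. Then there is an uncountable $C^*\subseteq M$ such that $M$ pierces no disjoint sequence in $C^*$.
\end{Lemma}

\begin{proof}
By assumption there is an uncountable $C\subseteq M$ in which $M$ pierces no disjoint sequence of singletons. If $C^*=C$ does not work, let $k$ be least such that $M$ pierces a disjoint sequence $\langle F_\xi:\xi<\omega_1\rangle$ of $k$-element subsets of $C$. Then $k\ge2$. For each $\gamma<\omega_1$ choose a countable $X_\gamma\in M$ meeting all $F_\xi$ with $\xi<\gamma$, and put
\[
C^*=\{X_\gamma:\gamma<\omega_1\}.
\]
A countable set meets only countably many $F_\xi$, so $C^*$ is uncountable. Suppose that $M$ pierces a disjoint sequence $\langle G_\eta:\eta<\omega_1\rangle$ in $C^*$. Let $Y_\eta=C\cap\bigcap G_\eta$, which is a countable set.

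{\bf Case I.} $\bigcup_\eta Y_\eta$ is uncountable. Choose distinct points $w_\eta\in Y_\eta$ for $\eta$ in an uncountable set $W$. Given $\gamma<\omega_1$, let $\mathcal X\in M$ be countable and meet all $G_\eta$ with $\eta<\gamma$. The union of the countable members of $\mathcal X$ is a countable set in $M$, and it contains $w_\eta$ for every $\eta\in W\cap\gamma$. Thus $M$ pierces the singletons $\{w_\eta\}$, contrary to the choice of $C$.

{\bf Case II.} $\bigcup_\eta Y_\eta$ is countable. Fix $\xi_0$ such that this set is disjoint from $F_\xi$ for all $\xi\ge\xi_0$. Given $\gamma<\omega_1$, choose $\eta$ with $G_\eta\cap\{X_\beta:\beta<\gamma\}=\emptyset$. If $\xi_0\le\xi<\gamma$, then every member of $G_\eta$ meets $F_\xi$, but no point of $F_\xi$ lies in all of them. So the countable set $\bigcup G_\eta\in M$ contains at least two points of $F_\xi$. Hence the sequence $\langle F_\xi:\xi\ge\xi_0\rangle$ is still pierced after one point is deleted from each term. This contradicts the minimality of $k$.
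\end{proof}

\begin{Thm}\label{nec}
Let $\theta>2^{\cc}$ be regular. If $(\dagger)_\theta$ fails, then there is a c.c.c.\ Boolean algebra of size $\theta$ whose completion does not have the WFN.
\end{Thm}

\begin{proof}
Take a $\theta$-chain with $\cc\subseteq M_0$. Then $[\omega_1]^{\le\aleph_0}\subseteq M_0$, and every subset of a countable member of $M_\alpha$ belongs to $M_\alpha$. By \eqref{chain}, the set $S$ of limit ordinals $\delta$ such that $M_\delta$ does not almost cover $\delta$ is stationary.

For $\delta\in S$, Lemma \ref{key} gives an injection $p_\delta:\omega_1\to M_\delta$ such that $M_\delta$ pierces no disjoint sequence in its range. By elementarity we can take $p_\delta\in M_{\delta+1}$. The set
\[
I_\delta=\{X\in[\omega_1]^{\le\aleph_0}:p_\delta[X]\in M_\delta\}
\]
is an ideal which contains the finite sets and pierces no disjoint sequence in $\omega_1$. There are at most $2^{\cc}<\theta$ such ideals. Shrinking $S$ to a stationary subset, we may assume $I_\delta=I$ for all $\delta\in S$.

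Let $\delta<\delta'$ be in $S$. If $X\subseteq E_{\delta,\delta'}$ is countable, then
\[
p_{\delta'}[X]=p_\delta[X]\in M_{\delta+1}\subseteq M_{\delta'},
\]
so $X\in I$. Thus $E_{\delta,\delta'}$ is countable, for otherwise $I$ would pierce its singletons. It follows that $E_{\delta,\delta'}\in I$. Let $S_\delta\subseteq M_\delta$ be the graph of $p_\delta$. By Proposition \ref{ccc}, $B_\cS$ satisfies the c.c.c.

The rest is as in \cite[Proposition 2.1]{FGSS}. Suppose that $f$ is a WFN mapping on the completion of $B_\cS$. Let $h(z)$ be the least $\delta\in S$ with $z\le y_\delta$, or $0$ if there is none. For club many $\delta$ we have $h(z)<\delta$ whenever $z\in f(x_t)$ and $t\in M_\delta$. Take such a $\delta$ in $S$. For each $t\in S_\delta$ choose $z_t\in f(x_t)\cap f(y_\delta)$ with $x_t\le z_t\le y_\delta$. Uncountably many $z_t$ are equal to a single $z$. Then $\delta'=h(z)$ is a member of $S$ below $\delta$, and all the corresponding $t$ belong to $S_{\delta'}$. But $S_\delta\cap S_{\delta'}$ is countable.
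\end{proof}

Together with Proposition \ref{dagger}, this yields a consequence that needs no assumption on $\cc$ or $2^\mu$.

\begin{Cor}
If all c.c.c.\ complete Boolean algebras have the WFN, then $S^{\mu^+}_{\omega_1}\in I[\mu^+]$ for every strong limit $\mu>\cf(\mu)=\omega$. \qed
\end{Cor}

\section{The weak Freese-Nation property of c.c.c.\ complete Boolean algebras under $(\dagger)_\theta$}

Let $B$ be a c.c.c.\ complete Boolean algebra, completely generated by $Z$. For $X\subseteq Z$, let $B_X$ be the complete subalgebra generated by $X$. By the c.c.c., $B_Y$ is the union of the $B_X$ with $X\subseteq Y$ countable.

\begin{Thm}\label{suf}
Let $\lambda$ be an uncountable cardinal with $\cofw(\lambda)=\lambda$. Suppose that $B_Y$ has the WFN for every $Y\in[Z]^{\le\lambda}$, and that $(\dagger)_\theta$ holds for every regular $\theta$ with $\lambda<\theta\le\cofw(Z)$. Then $B$ has the WFN.
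\end{Thm}

\begin{proof}
We may assume $|Z|>\lambda$. Put $\rho=\cofw(Z)$. In this proof a {\it family} is a subset of $[Z]^{\le\aleph_0}$. For a directed family $\cD$ let $B[\cD]=\bigcup_{X\in\cD}B_X$. Call $\cD$ {\it good} if it is directed, $B[\cD]\le_\sigma B$, and $B[\cD]$ has the WFN.

Say that $\cE$ is {\it full in} $\cD$ if for every sequence $\langle X_\xi:\xi<\omega_1\rangle$ in $\cE$ there is an uncountable $W\subseteq\omega_1$ such that, for each countable $w\subseteq W$, the set $\bigcup_{\xi\in w}X_\xi$ is contained in a member of $\cD$. A family is {\it full} if it is full in itself.

If $\lambda\le\nu\le\rho$ and $|\cE|\le\nu$, then $\cE$ is full in some family $\cE^+\supseteq\cE$ of size at most $\nu$. For $\nu=\rho$, add a cofinal family. For $\nu<\rho$, the principle $(\dagger)_{\nu^+}$ gives $\nu$ many countable sets $a\subseteq\nu$ that almost cover $\nu$. Write $\cE=\{X_i:i<\nu\}$ and add the corresponding unions $\bigcup_{i\in a}X_i$.

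\begin{Claim}\label{union}
Let $\tau$ be regular and let $\langle\cG_\alpha:\alpha<\tau\rangle$ be an increasing sequence of good families. Put $\cD_\beta=\bigcup_{\alpha<\beta}\cG_\alpha$ for $\beta\le\tau$. If $\tau>\omega$, assume that there is a club $E\subseteq\tau$ such that $\cD_\beta$ is full for every $\beta\in E\cup\{\tau\}$ of cofinality $\omega_1$. Then $\cD_\tau$ is good.
\end{Claim}

\begin{proof}[Proof of the claim]
For $\tau=\omega$, use Proposition \ref{basic}(c). Let $\tau>\omega$ and fix $b\in B$. Let $J_\alpha$ be the ideal of $B$ generated by $B[\cG_\alpha]\restr b$. These ideals increase, and each is countably generated.

Let $\beta\in E\cup\{\tau\}$ have cofinality $\omega_1$. We show that the $J_\alpha$ are eventually constant below $\beta$. If not, take an increasing cofinal sequence $\langle\alpha_\xi:\xi<\omega_1\rangle$ in $\beta$ and elements $b_\xi\in B[\cD_\beta]\restr b$ with $b_\xi\notin J_{\alpha_\xi}$. Say $b_\xi\in B_{X_\xi}$ with $X_\xi\in\cD_\beta$, and let $W$ be given by fullness. By the c.c.c., $b^*=\sum_{\xi\in W}b_\xi$ equals a countable subsum. So $b^*\in B[\cD_\beta]\restr b$. Then $b^*\in J_{\alpha_\xi}$ for some $\xi\in W$, and $b_\xi\le b^*$ gives a contradiction.

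The same conclusion holds at each limit point $\beta\le\tau$ of $E$ with $\cf(\beta)>\omega_1$, since a failure there would reflect to a point of $E$ of cofinality $\omega_1$. At points of cofinality $\omega$, the union of the earlier $J_\alpha$ is countably generated in any case. Hence $B[\cD_\beta]\le_\sigma B$ for all limit points $\beta\le\tau$ of $E$.

For such $\beta<\tau$ we have $B[\cD_\beta]\le_\sigma B[\cG_\beta]$, so $B[\cD_\beta]$ has the WFN. These algebras form a continuous chain with union $B[\cD_\tau]$, and Proposition \ref{basic}(c) applies.
\end{proof}

We now prove, by induction on cardinals $\theta$ with $\lambda\le\theta\le\rho$, that every family $\cE$ of size at most $\theta$ is contained in a good family of size at most $\theta$. For $\theta=\rho$ and $\cE$ cofinal, this is the theorem.

{\bf Case I.} $\theta=\lambda$. Let $Y=\bigcup\cE$ and extend $\cE$ to a cofinal $\cD\subseteq[Y]^{\le\aleph_0}$ of size at most $\lambda$. Then $B[\cD]=B_Y$, so $\cD$ is good.

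{\bf Case II.} $\theta>\lambda$ is regular. Let $\langle a_\alpha:\alpha<\theta\rangle$ witness $(\dagger)_\theta$. Using the induction hypothesis, recursively choose strictly increasing ordinals $\gamma_\alpha<\theta$ and sets $X_i$ so that each $\cG_\alpha=\{X_i:i<\gamma_\alpha\}$ is good, $\cE\subseteq\bigcup_\alpha\cG_\alpha$, and
\[
\bigcup\{X_i:i\in a_\beta\cap\gamma_\alpha\}\in\cG_{\alpha+1}\qquad(\beta\le\alpha<\theta).
\]
Repetitions among the $X_i$ are allowed. For club many limit $\delta$ we have $\sup_{\alpha<\delta}\gamma_\alpha=\delta$, each $a_\beta$ with $\beta<\delta$ is bounded in $\delta$, and these $a_\beta$ almost cover $\delta$. For such $\delta$, the family $\cD_\delta=\{X_i:i<\delta\}$ contains $\bigcup_{i\in a_\beta}X_i$ for every $\beta<\delta$, so it is full. Since $\theta>\aleph_1$, Claim \ref{union} shows that $\cD_\theta$ is good.

{\bf Case III.} $\theta>\lambda$ is singular. We use the bookkeeping familiar from Shelah's singular compactness theorem. Let $\tau=\cf(\theta)$, and let $\langle\theta_\xi:\xi\le\tau\rangle$ be a continuous strictly increasing sequence of cardinals with $\theta_0\ge\lambda+\tau$ and $\theta_\tau=\theta$. By recursion on $n<\omega$ choose good families $\cG^n_\xi$, $\xi<\tau$, increasing in both indices, such that $|\cG^n_\xi|\le\theta_\xi$, $\cE\subseteq\bigcup_\xi\cG^0_\xi$, and
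\[
\Big(\bigcup_{\xi<\beta}\cG^n_\xi\Big)^{+}\subseteq\bigcup_{\xi<\beta}\cG^{n+1}_\xi
\qquad\text{for every limit }\beta\le\tau.
\]
Here the family on the left is taken of size at most $\theta_\beta$. It can therefore be divided into pieces indexed by $\xi<\beta$, the $\xi$-th of size at most $\theta_\xi$. Each $\cG^{n+1}_\xi$ has to absorb at most $\tau$ such pieces, so the induction hypothesis makes the choice possible.

By Claim \ref{union}, each $\cG_\xi=\bigcup_n\cG^n_\xi$ is good. For limit $\beta\le\tau$, the family $\cD_\beta=\bigcup_{\xi<\beta}\cG_\xi$ is full, because uncountably many terms of any $\omega_1$-sequence in it lie in $\bigcup_{\xi<\beta}\cG^n_\xi$ for a single $n$. By Claim \ref{union} again, $\cD_\tau$ is good.
\end{proof}

\begin{Cor}\label{local}
Suppose that $(\dagger)_\theta$ holds for all regular $\theta$ with $\aleph_1<\theta\le\cofw(Z)$. Then $B$ has the WFN if and only if $B_X$ has it for every countable $X\subseteq Z$.
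\end{Cor}

\begin{proof}
Necessity follows from Proposition \ref{basic}(b). For sufficiency, let $Y=\{z_i:i<\omega_1\}\subseteq Z$. The algebras $\bigcup_{\alpha<\delta}B_{\{z_i:i<\alpha\}}$, for limit $\delta<\omega_1$, form a continuous chain of $\sigma$-subalgebras with union $B_Y$. By Proposition \ref{basic}(c) they have the WFN, and then so does $B_Y$. Apply Theorem \ref{suf} with $\lambda=\aleph_1$.
\end{proof}

By Proposition \ref{dagger}, the hypotheses of \cite[Theorem 5.3]{FGSS} imply that of Corollary \ref{local}. The corollary can also apply when $\cofw(\mu)>\mu^+$. For example, let $|Z|=\aleph_\omega$, assume $(\mathrm A)_{\aleph_\omega}$, and let $\cofw(\aleph_\omega)$ have any value below $\aleph_{\omega+\omega}$. The required instances of $(\dagger)_\theta$ then follow from Proposition \ref{dagger} and Shelah's theorem \cite[Section 4]{Sh} that $S^{\nu^+}_{\omega_1}\in I[\nu^+]$ for all regular $\nu>\aleph_1$.

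\begin{proof}[Proof of Theorem \ref{main}]
Under CH, $B_X$ has size at most $\aleph_1$ when $X$ is countable. So (2) implies (1) by Corollary \ref{local}. Conversely, $(\dagger)_\theta$ always holds for $\theta<\aleph_\omega$. For $\theta>\aleph_\omega>2^{\cc}$ it follows from (1) by Theorem \ref{nec}. Under GCH, (2) and (3) are equivalent by Proposition \ref{dagger}.
\end{proof}

The equivalence also holds cardinal by cardinal.

\begin{Cor}\label{gch}
Assume GCH and let $\kappa$ be a cardinal. All c.c.c.\ complete Boolean algebras of size at most $\kappa$ have the WFN if and only if $S^{\mu^+}_{\omega_1}\in I[\mu^+]$ for every $\mu<\kappa$ with $\mu>\cf(\mu)=\omega$.
\end{Cor}

\begin{proof}
An infinite complete algebra satisfies $|B|^{\aleph_0}=|B|$, so Corollary \ref{local} with $Z=B$ gives sufficiency. For necessity, the completion obtained from Theorem \ref{nec} at $\theta=\mu^+$ has size $(\mu^+)^{\aleph_0}=\mu^+$.
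\end{proof}

\section{Cohen algebras, measure algebras and Cohen models}

Let $B$ be $\CC(\kappa)$ or $\RR(\kappa)$, with its canonical generators $x_i$, $i<\kappa$. For $X\subseteq\kappa$ we now write $B_X$ for the complete subalgebra generated by $\{x_i:i\in X\}$. The Kuratowski--Ulam and Fubini theorems give the following interpolation property:
\begin{equation}\label{interp}
\text{if $a\in B_X$, $b\in B_Y$ and $a\le b$, then $a\le c\le b$ for some $c\in B_{X\cap Y}$.}
\end{equation}

We recall why {\it $B_X$ has the WFN whenever $|X|\le\cc$ and $\Pw$ has the WFN}; compare \cite[\S\S518, 524]{Fr}. The algebra $B_X$ is $\sigma$-linked. For category this follows from the separability of $2^{\cc}$, and for measure it is a theorem of Dow and Stepr\=ans \cite{DS}. If its nonzero elements are covered by linked sets $L_n$, then $b\mapsto\{n:\exists c\in L_n\ (c\le b)\}$ is an order embedding into $\Pw$. So Proposition \ref{basic}(d) applies.

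Call a family $\cK$ of sets {\it thin} if $\{K\cap A:K\in\cK\}$ is countable for every countable $A$. A {\it thin cover of $X$} is a thin family of subsets of $X$ such that each countable subset of $X$ is contained in a member. A thin cover by countable sets is known as a {\it cofinal Kurepa family}.

Given a thin cover $\cK$ of $X$, fix a well-ordering of it. For countable $A$, let $\cK(A)$ consist of the first member of $\cK$ realizing each trace on $A$. This set is countable, and
\begin{equation}\label{common}
\text{some member of $\cK(A)\cap\cK(A')$ contains $A\cap A'\cap X$.}
\end{equation}
Indeed, the first member of $\cK$ containing $A\cap A'\cap X$ is such a set.

\begin{Thm}\label{cohen}
For every infinite cardinal $\kappa$, the following are equivalent:
\begin{itemize}
\item[\rm(0)] $\Pw$ has the WFN, and $\kappa$ has a thin cover by sets of size at most $\cc$;
\item[\rm(1)] $\CC(\kappa)$ has the WFN;
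\item[\rm(2)] $\RR(\kappa)$ has the WFN;
\item[\rm(3)] $\Fn(\kappa,2)$ forces that $\Pw$ has the WFN.
\end{itemize}
\end{Thm}

\begin{proof}
$(0)\Rightarrow(1),(2)$. Let $\cK$ be the cover, and fix a WFN mapping $f_K$ on $B_K$ for each $K\in\cK$. For $b\in B$, let $b_K$ be the greatest element of $B_K$ below $b$, and $b^K$ the least one above $b$. Choose a countable $A_b$ with $b\in B_{A_b}$, and put
\[
f(b)=\bigcup\{f_K(b_K)\cup f_K(b^K):K\in\cK(A_b)\}.
\]
Suppose $a\le b$. By \eqref{common}, some $K\in\cK(A_a)\cap\cK(A_b)$ contains $A_a\cap A_b$. By \eqref{interp}, $a\le a^K\le b_K\le b$. An interpolant for $a^K\le b_K$ given by $f_K$ belongs to $f(a)\cap f(b)$.

$(1)\Rightarrow(0)$ and $(2)\Rightarrow(0)$. This is Fremlin's argument for $\CC(\kappa)$ \cite[\S518]{Fr}, which works for both algebras. First, $\Pw$ has the WFN because it is isomorphic to a complete subalgebra of $B$. Let $f$ be a WFN mapping on $B$. Let $\cK$ consist of the sets $K$ of size at most $\cc$ such that $\omega\subseteq K\subseteq\kappa$ and $B_K$ is closed under $f$. Closing off in $\omega_1$ steps shows that each countable subset of $\kappa$ is contained in such a set.

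To check thinness, it suffices to consider a set $A=\{i_n:n<\omega\}\subseteq\kappa\setminus\omega$, enumerated without repetitions. Choose disjoint nonzero $c_n\in B_\omega$ and let $b=\sum_n c_n\cdot x_{i_n}$. For $K\in\cK$, interpolation by $f$ gives $d\in f(b)\cap B_K$ with
\[
\sum\{c_n\cdot x_{i_n}:i_n\in K\}\le d\le b.
\]
If $i_n\in K$, then $d\cdot c_n\ne0$. If $i_n\notin K$, then $d\cdot c_n$ is an element of $B_K$ below $x_{i_n}$, so it vanishes. Thus $K\cap A$ is determined by a member of the countable set $f(b)$.

$(1)\Rightarrow(3)$. Let $B=\CC(\kappa)$. Since $B^\omega\cong B$, there is a WFN mapping $f$ on $B^\omega$. Let $G$ be generic. For $b\in B^\omega$ in the ground model, put $b^G=\{n:b(n)\in G\}$. In the extension choose, for each $r\subseteq\omega$, such a $b_r$ with $b_r^G=r$, and a countable ground model set $X_r$ with $b_r\in(B_{X_r})^\omega$. Define
\[
f'(r)=\{d^G:d\in f(q\cdot b_r)\cup f(b_r+(-q)),\ q\in\Fn(X_r,2)\},
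\]
where the operations are coordinatewise.

If $r\subseteq s$, there is a condition $p\in G$ with $\dom(p)\subseteq X_r\cup X_s$ and $p\cdot b_r\le b_s$. With $q=p\restr X_r$ and $q'=p\restr X_s$, we get $q\cdot b_r\le b_s+(-q')$. If $d$ is an interpolant given by $f$, then $d^G\in f'(r)\cap f'(s)$ and $r\subseteq d^G\subseteq s$.

$(3)\Rightarrow(0)$. Let $\dot f$ name a WFN mapping. For each nice name $\dot r$ for a subset of $\omega$, fix nice names $\dot r^{(n)}$, $n<\omega$, which are forced to enumerate $\dot f(\dot r)$.

For $r\subseteq\omega$ in $V$, let $f_0(r)$ consist of all the sets $\{k:p\Vdash k\in\check r^{(n)}\}$. There are countably many, since only the restriction of $p$ to the countable support of the name matters. If $r\subseteq s$, there are $p,n,m$ with $p\Vdash\check r\subseteq\check r^{(n)}=\check s^{(m)}\subseteq\check s$. The corresponding set is an interpolant in $f_0(r)\cap f_0(s)$. So $\Pw$ has the WFN in $V$.

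Let $\cK$ consist of the $K\in[\kappa]^{\le\cc}$ such that, whenever $\dot r$ is a nice $\Fn(K,2)$-name, so are all the $\dot r^{(n)}$. Again each countable subset of $\kappa$ is contained in a member of $\cK$. Let $A=\{i_n:n<\omega\}\subseteq\kappa$ be enumerated without repetitions, and let $g:\kappa\to2$ be generic. In $V[g]$ put
\[
r=\{n:g(i_n)=1\},\qquad r_K=\{n\in r:i_n\in K\}\quad(K\in\cK).
\]
There is $d\in f(r)\cap V[g\restr K]$ with $r_K\subseteq d\subseteq r$. The set $\{i_n:n\in d\}\setminus K$ belongs to $V[g\restr K]$, and $g$ equals $1$ on it. By genericity it is finite. Thus each $r_K$ differs finitely from a member of $f(r)$, and there are only countably many sets $r_K$.

If $r_K=r_{K'}$, then $g$ vanishes on the ground model set $(K\mathbin{\triangle}K')\cap A$, which must therefore be finite. So $\cK$ has countably many traces on $A$ in $V[g]$, and hence in $V$.
\end{proof}

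The next proposition reduces sets of size $\cc$ to countable sets. Its method, the successive extension of compatible Kurepa families, is in the line of \cite{To}; see also \cite{BCL} for extensions of Kurepa algebras. We include the proof to keep the argument self-contained.

\begin{Prop}\label{refine}
Suppose that $X$ has a thin cover $\cK$, and that each $K\in\cK$ carries a cofinal Kurepa family $\cK_K$. Then $X$ carries a cofinal Kurepa family.
\end{Prop}

\begin{proof}
For countable $A\subseteq X$ let $F(A)=\bigcup_{K\in\cK(A)}\cK_K(A)$. This is a countable family of countable sets. Applying \eqref{common} twice, we see that some member of $F(A)\cap F(A')$ contains $A\cap A'$.

Consider rings of countable subsets of $X$, and let $\langle\cG\rangle$ be the ring generated by $\cG$. Write $\cR\trianglelefteq\cR'$ if $\cR$ is an ideal of $\cR'$. This relation is transitive. Adding countably many generators to a thin ring leaves it thin.

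\begin{Claim}
If $\cR$ is a thin ring and $A\subseteq X$ is countable, then there is a countable $L\supseteq A$ with $\cR\trianglelefteq\langle\cR\cup\{L\}\rangle$.
\end{Claim}

\begin{proof}[Proof of the claim]
Choose $U_m\in\cR$, $m<\omega$, realizing all traces on $A$, and let $U=\bigcup_m U_m$. By thinness there are disjoint $Y_n\in\cR$, $n<\omega$, such that the trace on $U$ of each member of $\cR$ is covered by finitely many $Y_n$. Choose $m(n)$ with $U_{m(n)}\cap A=Y_n\cap A$, and put
\[
L=A\cup\bigcup_n(Y_n\cap U_{m(n)}).
\]
Then $L\cap Y_n=Y_n\cap U_{m(n)}\in\cR$. For any $Y\in\cR$ we have $Y\cap L\subseteq Y\cap U$, which is covered by finitely many $Y_n$. Hence $Y\cap L\in\cR$, as required.
\end{proof}

Now consider the families $\cG\subseteq[X]^{\le\aleph_0}$ such that:
\begin{itemize}
\item[(i)] each member of $\langle\cG\rangle$ has only countably many subsets in $\langle\cG\rangle$;
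\item[(ii)] for $Y\in\cG$, each member of $F(Y)$ is contained in a member of $\cG$.
\end{itemize}
For such $\cG$ the ring $\langle\cG\rangle$ is thin. To see this, fix a countable $A$. For each $C\in F(A)$ choose a member $G_C\supseteq C$ of $\cG$, if one exists. By (ii), for every $Y\in\cG$ the set $Y\cap A$ is contained in some $G_C$. So the trace on $A$ of any $R\in\langle\cG\rangle$ equals the trace of $R\cap U$ for a finite union $U$ of sets $G_C$. By (i) there are only countably many possibilities.

Order these families by requiring $\cG\subseteq\cG'$ and $\langle\cG\rangle\trianglelefteq\langle\cG'\rangle$. Unions of chains are upper bounds, so there is a maximal $\cG$. Given a countable $A$, apply the claim $\omega$ times to adjoin sets $L_n$ such that $A\subseteq L_0$ and each member of each $F(L_n)$ is contained in some $L_m$. The resulting family satisfies (ii) and generates a thin ring, so it also satisfies (i). By maximality $L_0\in\cG$. Thus $\cG$ is a cofinal Kurepa family.
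\end{proof}

The proper initial segments of $\omega_{n+1}$ form a thin cover. So induction recovers the known fact that each $\aleph_n$ carries a cofinal Kurepa family. Combining Theorem \ref{cohen} and Proposition \ref{refine}, we obtain:

\begin{Cor}\label{kurepa}
Suppose that $\cc$ carries a cofinal Kurepa family, as it does if $\cc<\aleph_\omega$. Then the statements of Theorem \ref{cohen} hold if and only if $\Pw$ has the WFN and $\kappa$ carries a cofinal Kurepa family. \qed
\end{Cor}

A cofinal Kurepa family on $\aleph_\omega$ has more than $\aleph_\omega$ members. The relation $(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$ would place uncountably many of them inside one countable set. Hence this relation and $\cc<\aleph_\omega$ already imply the conclusions of \cite[Theorems 6.1 and 6.2]{FGSS}, with no preliminary forcing.

\section{Separating the two criteria under GCH}

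Starting from GCH and infinitely many supercompact cardinals, Jakob and Levine \cite{JL} construct a model of GCH in which $S^{\aleph_{\omega+1}}_{\omega_2}\notin I[\aleph_{\omega+1}]$. They also point out that a collapse moves the non-approachable points to cofinality $\omega_1$. The standard iteration for adding square sequences (see \cite{CFM}) gives, in addition, $\Box_\nu$ for all singular $\nu>\aleph_\omega$. It preserves cardinals and GCH and adds no subsets of $\aleph_{\omega+1}$. So the hypothesis of the next theorem is consistent relative to these large cardinals.

\begin{Thm}\label{sep}
Suppose that $V$ satisfies GCH, $S^{\aleph_{\omega+1}}_{\omega_2}\notin I[\aleph_{\omega+1}]$, and $\Box_\nu$ for all singular $\nu>\aleph_\omega$. Let $g$ be $\Fn(\omega,\omega_1)$-generic. Then $V[g]$ satisfies GCH and the following:

{\rm(a)} some c.c.c.\ complete Boolean algebra of size $\aleph_{\omega+1}$ lacks the WFN;

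{\rm(b)} $\CC(\kappa)$ and $\RR(\kappa)$ have the WFN for every $\kappa$.
\end{Thm}

\begin{proof}
Put $\mu=\aleph_\omega^V$. The forcing has size $\aleph_1^V$. In $V[g]$, GCH holds, $\omega_1=\omega_2^V$, and $\mu$ and $\mu^+$ are still $\aleph_\omega$ and $\aleph_{\omega+1}$. Every countable set of ordinals in $V[g]$ is covered by a set in $V$ of size at most $\aleph_1^V$.

(a) By Corollary \ref{gch}, it suffices to refute $(\mathrm A)_\mu$ in $V[g]$. Suppose that $\langle a_\alpha\rangle$ and $E$ witness it. We may assume $E\in V$. There is a sequence $\langle b_\alpha:\alpha<\mu^+\rangle\in V$ with $a_\alpha\subseteq b_\alpha\subseteq\mu^+$ and $|b_\alpha|^V\le\aleph_1^V$. In $V$, enumerate all subsets of the $b_\alpha$ as $\langle d_i:i<\mu^+\rangle$. Shrink $E$ so that, for $\alpha<\delta\in E$, all subsets of $b_\alpha$ are enumerated before $\delta$.

Let $\delta\in E$ have cofinality $\omega_2$ in $V$. Take $A\subseteq\delta$ as in $(\mathrm A)_\mu$, of order type $\omega_2^V$. Since the forcing is smaller than $\cf^V(\delta)$, the set $A$ contains a cofinal subset $A'\in V$. Each proper initial segment of $A'$ is countable in $V[g]$, so it is contained in some $b_\alpha$ with $\alpha<\delta$. It therefore equals some $d_i$ with $i<\delta$. This shows that $S^{\mu^+}_{\omega_2}\in I[\mu^+]$ in $V$, a contradiction.

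(b) The square sequences persist. So by Proposition \ref{dagger}, $(\dagger)_\theta$ holds in $V[g]$ for all regular $\theta>\mu^+$. By Theorem \ref{suf} with $\lambda=\mu^+$, and Proposition \ref{basic}(b), it is enough to treat $\kappa=\mu^+$.

Work first in $V$. Enumerate $[\mu^+]^{\le\aleph_1}$ as $\langle A_\beta:\beta<\mu^+\rangle$. Write each $\beta<\mu^+$ as an increasing union of sets $D_n(\beta)$ of size at most $\aleph_n$, and define recursively
\[
Y_{\beta,n}=A_\beta\cup\bigcup\{Y_{\alpha,n}:\alpha\in D_n(\beta)\}.
\]
These sets increase with $n$, and $|Y_{\beta,n}|\le\aleph_{n+1}$. If $\alpha<\beta$, then $Y_{\alpha,n}\subseteq Y_{\beta,n}$ for all large $n$.

\begin{Claim}
In $V$, let $|A|\le\aleph_1$ and let $\delta<\mu^+$ have cofinality at least $\omega_2$. There is $\alpha<\delta$ such that, for all $\beta<\delta$ and $m<\omega$, the set $Y_{\beta,m}\cap A$ is contained in some $Y_{\alpha,n}$.
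\end{Claim}

\begin{proof}[Proof of the claim]
Let $\mathcal J_\alpha$ be the family of countable subsets of $A$ that are contained in some $Y_{\alpha,n}$. These families increase with $\alpha$. By CH they are constant from some $\alpha<\delta$ up to $\delta$. If $Y_{\beta,m}\cap A$ were contained in no $Y_{\alpha,n}$, then choosing one of its points outside each $Y_{\alpha,n}$ would give a member of $\mathcal J_\beta\setminus\mathcal J_\alpha$.
\end{proof}

Now work in $V[g]$, and let $B$ be $\CC(\mu^+)$ or $\RR(\mu^+)$. Each $B_{Y_{\alpha,n}}$ has size less than $\aleph_\omega$, so it has the WFN by Corollary \ref{gch}. Thus $H_\alpha=\bigcup_n B_{Y_{\alpha,n}}$ has the WFN, and $H_\alpha\le_\sigma B$. The $H_\alpha$ increase and their union is $B$.

For limit $\delta<\mu^+$ put $H_{<\delta}=\bigcup_{\alpha<\delta}H_\alpha$. We check that $H_{<\delta}\le_\sigma B$. If $\cf^V(\delta)\le\omega_1^V$, then $\delta$ now has countable cofinality and this is clear. Otherwise, given $b\in B$, choose $A\in V$ of size at most $\aleph_1^V$ with $b\in B_A$, and take $\alpha$ from the claim. If $\beta<\delta$, $a\in B_{Y_{\beta,m}}$ and $a\le b$, then \eqref{interp} gives an interpolant in $B_{Y_{\beta,m}\cap A}\subseteq H_\alpha$. So $H_\alpha\restr b$ is cofinal in $H_{<\delta}\restr b$, and the latter is countably generated.

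In particular $H_{<\delta}\le_\sigma H_\delta$, so $H_{<\delta}$ has the WFN. These algebras form a continuous chain with union $B$. By Proposition \ref{basic}(c), $B$ has the WFN.
\end{proof}

\end{document}
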